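\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[A short proof of mixing over skew-translations]{A short proof of mixing for suspension flows over skew-translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ravotti's theorem on mixing of suspension flows over uniquely ergodic skew-translations of $\T^d$. We measure the shear along a time-dependent direction, in which it is an approximate solution of a cohomological equation. Mixing then follows from an integration by parts, with no decoupling lemma, no partitions and no induction on the dimension. The proof applies to every positive trigonometric polynomial, and shows that the flow is mixing exactly when one of finitely many explicit linear forms in the Fourier coefficients of the roof is nonzero. We also recover the corresponding theorem for time-changes of quasi-abelian filiform nilflows.
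\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 37A25, 37A20, 37C40.}
\maketitle

\section{Introduction}

This paper concerns mixing for time-changes of homogeneous parabolic flows. The usual source of mixing in this setting is \emph{shearing}: a short transverse curve, pushed by the flow, lines up with a long orbit segment. Marcus used it for horocycle flows \cite{Ma}, and Forni and Ulcigrai \cite{FU} and Tiedra de Aldecoa \cite{Ti} gave analytic versions of the argument. A nilflow has a toral factor and is never mixing, so here the shear has to be created by the time-change.

Avila, Forni and Ulcigrai \cite{AFU} showed that this happens for all non-trivial time-changes of a Heisenberg nilflow within a dense class; quantitative results are in \cite{FK}. Ravotti \cite{Ra} extended their theorem to suspension flows over skew-translations in any dimension. His proof combines an induction over factors, a wrapping argument, a decoupling lemma along arithmetic progressions, and the partition estimates of \cite{AFU}. The four authors later treated all nilflows of step at least two \cite{AFRU}. Their proof, the most streamlined one we know of, dispenses with partitions into small curves. It still proceeds by induction on a tower of toral extensions, with separate arguments for the growth of ergodic integrals and for wrapping.

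We give a direct and self-contained proof of the theorems of \cite{Ra}, in a somewhat stronger form. We do not address general nilmanifolds or general smooth roofs.

\subsection{Suspension flows over skew-translations}

Points of $\T^d=\R^d/\Z^d$, $d\geq 2$, are row vectors, and frequencies $l\in\Z^d$ are column vectors. We put $e(s)=\exp(2\pi i s)$ and $e_l(x)=e(xl)$. Integrals over $\T^d$ are taken with respect to Lebesgue measure. Throughout,
\[
Tx=xA+b
\]
is a uniquely ergodic skew-translation, where $b\in\T^d$ and $A\neq\Id$ is a unipotent integer matrix. (For such maps ergodicity implies unique ergodicity \cite{Fu}.) Birkhoff sums are defined for all $n\in\Z$ by $S_0f=0$ and $S_{n+1}f=S_nf+f\circ T^n$.

Given a continuous $\Psi>0$, let $X_\Psi$ be the quotient of $\T^d\times\R$ by the map
\[
\tau(x,r)=(Tx,\,r-\Psi(x)),
\]
with normalized Lebesgue measure. The \emph{suspension flow} $T^\Psi_t$ on $X_\Psi$ is induced by $(x,r)\mapsto(x,r+t)$. The roof $\Psi$ is \emph{measurably} (\emph{smoothly}) \emph{cohomologous to a constant} if $\Psi-\int\Psi=u\circ T-u$ for a measurable (smooth) real function $u$.

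Let $\mathscr R$ be the space of all real trigonometric polynomials; it is dense in $\mathscr C(\T^d)$. For $\Psi\in\mathscr R$ and $l\in\Z^d$ with $Al\neq l$, consider the finite sum
\begin{equation}\label{eq:D}
\D_l(\Psi)=\sum_{k\in\Z}\langle \Psi,e_l\circ T^k\rangle
=\sum_{k\in\Z}\widehat\Psi(A^kl)\,e\big(-(T^k0)\,l\big).
\end{equation}
These are the obstructions to the cohomological equation found by Katok for $d=2$ \cite[Theorem 11.25]{Ka}, and used in higher dimension in \cite{Ra}.

\begin{thm}\label{th:main}
\begin{itemize}
\item[(a)] For positive $\Psi\in\mathscr R$ the following are equivalent: the flow $T^\Psi_t$ is mixing; $\Psi$ is not measurably cohomologous to a constant; $\Psi$ is not smoothly cohomologous to a constant.
\item[(b)] The set
\[
\mathscr M=\{\Psi\in\mathscr R:\ \D_l(\Psi)\neq0\text{ for some $l$ with }Al\neq l\}
\]
is dense in $\mathscr C(\T^d)$. A positive $\Psi\in\mathscr R$ gives a mixing flow if and only if $\Psi\in\mathscr M$.
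\end{itemize}
\end{thm}

This contains \cite[Theorem 1.1]{Ra}. There, (a) is proved for measurable cohomology on a dense subspace of $\mathscr R$, and (b) is a sufficient condition, valid when all entries of $A$ just above the diagonal are nonzero. An effective description of measurably trivial time-changes in higher step is requested in \cite[Problem 2]{AFRU}. Theorem \ref{th:main} supplies one in the special case of trigonometric polynomials over skew-translations.

\subsection{Time-changes of quasi-abelian filiform nilflows}

Let $F_d$ be the simply connected group whose Lie algebra $\mathfrak f$ has a basis $\mathbf f_0,\dots,\mathbf f_d$ with $[\mathbf f_0,\mathbf f_i]=\mathbf f_{i+1}$ for $1\leq i<d$, all other brackets being zero. A lattice $\Lambda$ and a vector $\mathbf w\in\mathfrak f$ define the nilflow $\varphi_t(\Lambda g)=\Lambda g\exp(t\mathbf w)$ on $M=\Lambda\backslash F_d$.

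We label time-changes by their slowdown factor: a function $\alpha>0$ corresponds to the vector field $\alpha^{-1}\mathbf w$. This is the convention under which the return time formula of \cite{AFU,Ra} holds. With $c=\int_M\alpha$, we say that $\alpha$ is \emph{measurably} (\emph{smoothly}) \emph{cohomologous to a constant} if some measurable (smooth) $\beta$ satisfies, for each $t$,
\begin{equation}\label{eq:beta}
\beta\circ\varphi_t-\beta=\int_0^t(\alpha-c)\circ\varphi_s\diff s\quad\text{a.e.}
\end{equation}

\begin{thm}\label{th:nil}
Let $d\geq2$ and let $\varphi_t$ be uniquely ergodic. There is a subspace $\mathscr A\subset\mathscr C^\infty(M)$, dense in $\mathscr C(M)$, such that a positive $\alpha\in\mathscr A$ gives a mixing time-change if and only if it is not measurably (equivalently, smoothly) cohomologous to a constant. The mixing elements of $\mathscr A$ are dense among continuous time-changes.
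\end{thm}

\subsection{Outline of the paper}

The simplification comes from the direction in which we measure the shear. Take $T(x,y)=(x+\omega,y+x)$ and a roof $1+\Phi$. The earlier proofs differentiate $S_N\Phi$ along the central direction $\partial_y$, which gives the Birkhoff sum $S_N(\partial_y\Phi)$. We tilt the direction slightly, and obtain a Ces\`aro sum:
\[
\Big(\partial_y-\frac1N\partial_x\Big)S_N\Phi=\sum_{k=0}^{N-1}\Big(1-\frac kN\Big)(\partial_y\Phi)\circ T^k+o(1).
\]
This has two advantages. First, a Ces\`aro sum almost solves the cohomological equation. Compactness alone then shows that it diverges in measure along the \emph{full} sequence, which is what decoupling was needed for. Second, the weights vanish at $k=N$. Changing the number of terms by $O(\sqrt N)$, the typical fluctuation of the number of returns to the base, changes the sum by only $O(1)$. So a single function on the base describes the shear, and we can integrate by parts over the whole torus.

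The other ingredients have precedents. The compactness argument is a variant of the measurable Gottschalk--Hedlund argument of \cite{AFU}. Integration by parts against derivatives in the flow direction is used in \cite{FU,AFRU}, and in operator form in \cite{Ti}. Case 1 in \S\ref{s:decay} is an analytic counterpart of the wrapping argument of \cite{Ra}. Comparing second and fourth moments is a standard way to bound Weyl sums from below \cite{HLS,CKMS}; here it replaces the sharp bounds on theta sums used in \cite{AFU}.

In \S\ref{s:a} and \S\ref{s:b} we deduce Theorem \ref{th:main} from two statements, on stretch and on correlations. These are proved in \S\ref{s:stretch} and \S\ref{s:decay}. Theorem \ref{th:nil} is proved in \S\ref{s:nil}.

\section{Proof of Theorem \ref{th:main}-part a}\label{s:a}

\subsection{A normal form for the roof}

Put $B=A-\Id$. The \emph{degree} of $l\in\Z^d$ is the least $p\geq0$ with $B^{p+1}l=0$. For $k\in\Z$,
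\[
e_l\circ T^k=e\big((T^k0)\,l\big)\,e_{A^kl},\qquad A^kl=\sum_{i=0}^p\binom ki B^il .
\]
If $p=0$ and $l\neq0$, then $e_l$ is an eigenfunction with eigenvalue $e(bl)$. The number $bl$ is irrational, since otherwise a power of $e_l$ would be invariant. If $p\geq1$, the vectors $A^kl$ are distinct, because $B^{p-1}A^kl=B^{p-1}l+kB^pl$. Also $A^kl\neq-l$, as $A^k$ is unipotent.

We can therefore fix a set $\Omega=-\Omega$ containing exactly one point of each $A$-orbit of positive degree. Call a trigonometric polynomial \emph{reduced} if its frequencies lie in $\Omega$. The functions $e_l\circ T^k$, with $l\in\Omega$ and $k\in\Z$, are orthonormal. In particular,
\begin{equation}\label{eq:L2}
\|S_nf\|_2^2=n\|f\|_2^2\qquad\text{for reduced $f$ and $n\geq0$}.
\end{equation}

\begin{lemma}\label{l:normal}
Every $\Psi\in\mathscr R$ can be written as
\[
\Psi=\int\Psi+\Phi+u\circ T-u,\qquad\text{where}\quad \Phi=\sum_{l\in\Omega}\D_l(\Psi)\,e_l\in\mathscr R\quad\text{and}\quad u\in\mathscr R.
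\]
\end{lemma}

\begin{proof}
The function $\Psi-\int\Psi$ is a finite combination of characters $e_l$ with $Al=l\neq0$ and of functions $e_l\circ T^k$ with $l\in\Omega$. The former are coboundaries: $e_l=(e_l\circ T-e_l)/(e(bl)-1)$. The latter have coefficients $\langle\Psi,e_l\circ T^k\rangle$ and satisfy $e_l\circ T^k=e_l+(S_ke_l)\circ T-S_ke_l$. This gives the formula. Since $\D_{-l}(\Psi)=\overline{\D_l(\Psi)}$, the function $\Phi$ is real, and we may replace $u$ by its real part.
\end{proof}

\subsection{Stretch and correlations}

Given a row vector $v\in\Z^d$ and $N\geq1$, let $\partial_N$ denote the derivative along the integer vector $vA^{-N}$. Then
\begin{equation}\label{eq:P}
\partial_N(e_m\circ T^k)=P_m(k-N)\;e_m\circ T^k,\qquad\text{where}\quad P_m(j)=2\pi i\,vA^jm .
\end{equation}
If $\deg m\leq p$, then $P_m$ is a polynomial of degree at most $p$, and its coefficient of $j^p$ is $2\pi i\,vB^pm/p!$.

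In the next two statements, $\Phi\neq0$ is a real reduced trigonometric polynomial, and $q\geq1$ is the largest degree of its frequencies.

\begin{thm}\label{th:stretch}
There is $v\in\Z^d$ such that the functions $h_N=N^{-q}\partial_NS_N\Phi$ satisfy $|h_N|\to\infty$ in measure as $N\to\infty$.
\end{thm}

\begin{prop}\label{p:decay}
For all $l\in\Z^d$ and $\rho\in\mathscr C_c^\infty(\R)$,
\[
\lim_{t\to+\infty}\int\sum_{n\in\Z}(e_l\circ T^n)\,\overline{e_l}\;\rho'(n+S_n\Phi-t)=0 .
\]
\end{prop}

\subsection{Conclusion of the proof of Theorem \ref{th:main}-(a)}\label{s:concl}

Rescaling time, we assume $\int\Psi=1$. If $\Psi-1=u\circ T-u$ with $u$ measurable, then $e(r+u(x))$ is $\tau$-invariant and defines a non-constant eigenfunction of the flow. Thus a mixing roof is not measurably, and hence not smoothly, cohomologous to a constant. In turn, if $\Psi$ is not smoothly cohomologous to a constant, then $\Phi\neq0$ in Lemma \ref{l:normal}. It remains to show that $\Phi\neq0$ implies mixing.

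With $u$ as in Lemma \ref{l:normal}, we change coordinates by $(x,r)\mapsto(x,r+u(x))$. This preserves the measure and the vertical flow, and in the new coordinates
\[
\tau^n(x,r)=\big(T^nx,\;r-n-S_n\Phi(x)\big).
\]
We regard functions on $X_\Psi$ as $\tau$-invariant functions on $\T^d\times\R$. For $l\in\Z^d$ and real $\chi\in\mathscr C^\infty_c(\R)$, let
\[
g(x,r)=e_l(x)\chi'(r),\qquad \xi=\sum_{n\in\Z}g\circ\tau^n\in\mathscr C(X_\Psi).
\]
Unfolding the sum gives
\begin{equation}\label{eq:unfold}
\langle\zeta,\xi\rangle=\int_{\T^d\times\R}\zeta\,\overline g\qquad\text{for all }\zeta\in L^2(X_\Psi).
\end{equation}
If \eqref{eq:unfold} vanishes for all $l$ and $\chi$, then $\zeta$ does not depend on $r$. It is then a $T$-invariant function of $x$, hence a constant. So the functions $\xi$, which have mean zero, span a dense subspace of the zero-mean functions.

Write $U_t\xi=\xi\circ T_t^\Psi$, and put $\rho(s)=-\int\chi(r-s)\chi'(r)\diff r$, so that $\rho'(s)=\int\chi'(r-s)\chi'(r)\diff r$. By \eqref{eq:unfold}, the correlation $\langle U_t\xi,\xi\rangle$ is exactly the integral in Proposition \ref{p:decay}, so it tends to $0$. Hence $\langle U_t\xi,\zeta\rangle\to0$ whenever $\zeta=U_s\xi$ for some $s$, and trivially whenever $\zeta$ is orthogonal to all the $U_s\xi$. Therefore $U_t\xi\to0$ weakly, and the flow is mixing. \qed

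\section{Proof of Theorem \ref{th:main}-part b}\label{s:b}

By \S\ref{s:concl}, the flow is mixing exactly when $\Phi\neq0$, that is, when $\D_l(\Psi)\neq0$ for some $l\in\Omega$. Since $\D_{Al}=e(bl)\D_l$, this means that $\Psi\in\mathscr M$.

As $A\neq\Id$, there is $l$ with $Al\neq l$, and for this $l$ we have $\D_l(e_l+e_{-l})=1$. So $\mathscr R\setminus\mathscr M$ is a proper linear subspace of $\mathscr R$. Its complement $\mathscr M$ is dense in $\mathscr R$, and hence in $\mathscr C(\T^d)$. \qed

\begin{example}
Let $T(x,y,z)=(x+\omega,\,y+x,\,z+y)$ with $\omega\notin\Q$. For $l=(0,0,1)^{\mathsf T}$,
\[
\D_l(\Psi)=\sum_{k\in\Z}\widehat\Psi\Big(\tbinom k2,k,1\Big)\,e\Big(-\tbinom k3\omega\Big).
\]
Hence $2+\cos2\pi z$ and $3+\cos2\pi y+\cos2\pi z$ are mixing roofs. The second belongs to neither of the two classes of roofs defined in \cite{Ra}.
\end{example}

\section{Proof of Theorem \ref{th:stretch}}\label{s:stretch}

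A sequence $(g_n)$ of functions on $\T^d$ is \emph{tight} if $\sup_n\Leb(|g_n|>L)\to0$ as $L\to\infty$. Tightness is preserved by translating the variable and by taking finite linear combinations.

\subsection{A fourth moment estimate}

\begin{lemma}\label{l:nontight}
If $f\neq0$ is reduced, then $(S_nf)_{n\geq1}$ is not tight.
\end{lemma}

\begin{proof}
Suppose that it is tight, and let $q\geq1$ be the largest degree of a frequency of $f$. Write $f=\sum_\kappa f_\kappa$, where $f_\kappa$ collects the frequencies $l$ with $B^ql=\kappa$. Since $B^qA^kl=B^ql$ for all frequencies $l$ of $f$,
\[
S_nf(x+sB^q)=\sum_\kappa e(s\kappa)\,S_nf_\kappa(x)\qquad\text{for all }s\in\R^d .
\]
The functions $s\mapsto e(s\kappa)$ are linearly independent. So $S_nf_\kappa$ is a finite combination of translates of $S_nf$, with coefficients and translations independent of $n$, and it is tight too. We may thus assume that $f=f_\kappa$ for a single $\kappa\neq0$.

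Let $l$ be a frequency of $f$ and put $g_j=(e_l\circ T^j)\,\overline{e_l}$. Then
\[
|S_ne_l|^2=n+2\operatorname{Re}\sum_{j=1}^{n-1}S_{n-j}g_j .
\]
The function $g_j\circ T^k$ has modulus one and the single frequency $m=A^k(A^j-\Id)l$, which satisfies $B^{q-1}m=j\kappa$. Hence the terms $S_{n-j}g_j$ are pairwise orthogonal, and
\[
\|S_ne_l\|_4^2\leq n+2\sqrt{V_n},\qquad\text{where}\quad V_n=\sum_{j=1}^{n-1}\|S_{n-j}g_j\|_2^2 .
\]
If $q\geq2$, then $m$ has positive degree, so $\|S_{n-j}g_j\|_2^2=n-j$ and $V_n\leq n^2$ for every $n$.

If $q=1$, then $m=j\kappa$ and $g_j\circ T=e(j\omega)g_j$, where $\omega=b\kappa$ is irrational. Thus $|S_{n-j}g_j|\leq1/(2\|j\omega\|)$, with $\|\cdot\|$ the distance to $\Z$. Let $n$ be the denominator of a continued fraction convergent of $\omega$. It is classical that $\|j\omega\|\geq1/(2n)$ for $0<j<n$ \cite{Kh}. The points $j\omega$, $0\leq j<n$, are therefore $1/(2n)$-separated in $\T$, and $V_n\leq2\sum_{i\geq1}(n/i)^2\leq4n^2$.

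In both cases, $\|S_ne_l\|_4^2\leq5n$ along an infinite sequence of $n$ that does not depend on $l$. Along this sequence $\|S_nf\|_4^2\leq Cn$, so \eqref{eq:L2} and the Cauchy--Schwarz inequality give
\[
n\|f\|_2^2\leq L^2+Cn\,\Leb(|S_nf|>L)^{1/2}.
\]
Divide by $n$, and let $n\to\infty$ and then $L\to\infty$. Tightness yields $f=0$, a contradiction.
\end{proof}

\subsection{Approximate solutions of the cohomological equation}

\begin{lemma}\label{l:GH}
Let $f$ be real and continuous, and let $h_N$ be real measurable functions with $h_N-h_N\circ T\to f$ in measure. If $(S_nf)_{n\geq1}$ is not tight, then $|h_N|\to\infty$ in measure.
\end{lemma}

\begin{proof}
Let $\nu_N$ be the image of $\Leb$ under $x\mapsto(x,h_N(x))$. If the conclusion fails, a subsequence of $(\nu_N)$ converges vaguely to a measure $\nu$ on $\T^d\times\R$ of total mass $c\in(0,1]$. Consider the homeomorphism $\widetilde T(x,r)=(Tx,r-f(x))$. It sends $(x,h_N(x))$ to $(Tx,h_N(Tx))$, up to an error that tends to $0$ in measure. Testing against continuous compactly supported functions, we see that $\nu$ is $\widetilde T$-invariant. By unique ergodicity, its projection to $\T^d$ is $c\Leb$. Since $\widetilde T^n(x,r)=(T^nx,r-S_nf(x))$, we get
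\[
c\Leb(|S_nf|>2L)\leq\nu(|r|>L)+\nu(|r-S_nf(x)|>L)=2\nu(|r|>L).
\]
Thus $(S_nf)$ is tight, contrary to the hypothesis.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th:stretch}}

Choose $v$ so that $vB^qm\neq0$ for at least one frequency $m$ of $\Phi$. By \eqref{eq:P},
\begin{equation}\label{eq:h}
\partial_NS_N\Phi=\sum_m\widehat\Phi(m)\sum_{k=0}^{N-1}P_m(k-N)\;e_m\circ T^k .
\end{equation}
Consequently,
\begin{multline*}
h_N-h_N\circ T=N^{-q}\sum_m\widehat\Phi(m)\Big[P_m(-N)\,e_m-P_m(-1)\,e_m\circ T^N\\
+\sum_{k=1}^{N-1}\big(P_m(k-N)-P_m(k-N-1)\big)\,e_m\circ T^k\Big].
\end{multline*}
Apart from the first, the $N$ remaining terms in the bracket are orthogonal and have coefficients $O(N^{q-1})$. Their total contribution is $O(N^{-1/2})$ in $L^2$. Hence $h_N-h_N\circ T$ converges in $L^2$ to
\[
f=\frac{(-1)^q\,2\pi i}{q!}\sum_m(vB^qm)\,\widehat\Phi(m)\,e_m ,
\]
which is real, reduced and nonzero. Lemmas \ref{l:nontight} and \ref{l:GH} complete the proof. \qed

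\section{Proof of Proposition \ref{p:decay}}\label{s:decay}

Let $p=\max(q,\deg l)$. If $p>q$, choose $v\in\Z^d$ with $vB^pl\neq0$. If $p=q$, take $v$ from Theorem \ref{th:stretch}. For $t\geq1$ we set
\[
N=\lfloor t\rfloor,\qquad D=N^{-p}\partial_N,\qquad h=DS_N\Phi,\qquad\lambda=N^{-p}P_l(-N).
\]
We also put $\sigma_n=n+S_n\Phi-t$ and $E_n=(e_l\circ T^n)\,\overline{e_l}$, and consider the smooth functions
\[
G=\sum_{n\in\Z}E_n\,\rho(\sigma_n),\qquad G_1=\sum_{n\in\Z}E_n\,\rho'(\sigma_n).
\]
We must prove that $\int G_1\to0$. Below, the constants $C$ and those implicit in $O(\cdot)$ depend only on $T,\Phi,l,\rho$ and $v$.

\subsection{The shearing identity}

Since $\int\Phi=0$, unique ergodicity gives $|S_n\Phi|\leq|n|/2+C$, and so
\[
|\sigma_n-\sigma_{n'}|\geq|n-n'|/2-C .
\]
Call $n$ \emph{active} at $x$ if $\sigma_n(x)\in\operatorname{supp}\rho$. At each point at most $C$ indices are active, so $|G|,|G_1|\leq C$. Let $R=1+|S_N\Phi|$. As $|\sigma_N|\leq R$, every active $n$ satisfies $1+|n-N|\leq CR$. Moreover $R\leq CN$, and $\int R^2\leq CN$ by \eqref{eq:L2}.

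Differentiating $G$ by means of \eqref{eq:P}, we find
\[
DG+\lambda G-hG_1=\sum_nE_n\Big[N^{-p}P_l(n-N)\,\rho(\sigma_n)+D(S_n\Phi-S_N\Phi)\,\rho'(\sigma_n)\Big].
\]
Up to sign, $S_n\Phi-S_N\Phi$ is a sum of $|n-N|$ terms $\Phi\circ T^k$ with $|k-N|\leq|n-N|$. So, for active $n$,
\begin{align*}
|N^{-p}P_l(n-N)|&\leq CR^pN^{-p}\leq CR/N,\\
|D(S_n\Phi-S_N\Phi)|&\leq CR^{q+1}N^{-p}\leq CR^2N^{q-1-p}.
\end{align*}
Integrating over $\T^d$, we obtain
\begin{equation}\label{eq:shear}
\|DG+\lambda G-hG_1\|_1\leq C\big(N^{-1/2}+N^{q-p}\big).
\end{equation}

\subsection{Case 1: $p>q$}

By \eqref{eq:h} and orthogonality, $\|h\|_2\leq CN^{q+1/2-p}\to0$. Since $\int DG=0$, it follows from \eqref{eq:shear} that $\lambda\int G\to0$. But $\lambda\to(-1)^p2\pi i\,vB^pl/p!\neq0$, so $\int G\to0$. Applying this with $\rho'$ in place of $\rho$ gives $\int G_1\to0$.

\subsection{Case 2: $p=q$}

Now $h=h_N$ and $|\lambda|\leq C$, so \eqref{eq:shear} gives $\|hG_1-DG\|_1\leq C$. For $K>0$ let
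\[
\theta(y)=\frac{y}{y^2+K^2}.
\]
This function is bounded by $1/K$ and has total variation $2/K$ on $\R$. We claim that
\begin{equation}\label{eq:var}
\int|D(\theta\circ h)|\leq C/K .
\end{equation}
Fix $x$. By \eqref{eq:h}, the function $s\mapsto h(x+s\,vA^{-N})$ is a real trigonometric polynomial on $\T$. Its frequencies are integers $vA^{k-N}m$ with $0\leq k<N$, which are $O(N^q)$. So $\T$ splits into at most $CN^q$ arcs on which it is monotone. On each arc, its composition with $\theta$ has variation at most $2/K$. Therefore
\[
\int_0^1|\partial_N(\theta\circ h)|(x+s\,vA^{-N})\diff s\leq CN^q/K ,
\]
and \eqref{eq:var} follows by integrating in $x$.

An integration by parts now gives
\[
\int\theta(h)\,hG_1=\int\theta(h)\,DG+O(1/K)=-\int D(\theta\circ h)\,G+O(1/K)=O(1/K).
\]
Since $1-h\,\theta(h)=K^2/(h^2+K^2)$, we conclude that
\[
\Big|\int G_1\Big|\leq\frac CK+C\int\frac{K^2}{h_N^2+K^2}.
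\]
By Theorem \ref{th:stretch}, the last integral tends to $0$ as $t\to\infty$. As $K$ is arbitrary, $\int G_1\to0$. \qed

\section{Proof of Theorem \ref{th:nil}}\label{s:nil}

As in \cite{AFU,Ra}, we pass to a toral cross-section.

\subsection{The cross-section}

We use two standard facts \cite[\S5.1]{CG}. The $\Q$-span of $\log\Lambda$ is a rational form of $\mathfrak f$. If an ideal $\mathfrak a$ is rational for this form and $H=\exp\mathfrak a$, then $\Lambda\cap H$ is a lattice in $H$, and $\Lambda$ projects to a lattice in $F_d/H$.

There is a rational abelian ideal $\mathfrak a$ of codimension one. For $d\geq3$, take the centralizer of $[\mathfrak f,\mathfrak f]$, which is spanned by $\mathbf f_1,\dots,\mathbf f_d$. For $d=2$, take any rational plane containing $[\mathfrak f,\mathfrak f]$. Then $M$ fibres over a circle, with fibre $\Sigma=(\Lambda\cap H)\backslash H\simeq\T^d$. The nilflow projects to a linear flow on this circle, which is non-trivial by ergodicity. After rescaling $\mathbf w$, the first return time to $\Sigma$ is identically $1$.

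Write $\exp\mathbf w=\gamma a_0$ with $\gamma\in\Lambda$ and $a_0\in H$. The return map is
\[
T(\Lambda a)=\Lambda(\gamma^{-1}a\gamma)\,a_0,\qquad a\in H .
\]
It is affine. Its linear part is unipotent, and differs from the identity because $\gamma\notin H$ and $F_d$ is not abelian. Since the flow is uniquely ergodic, so is $T$, and Theorem \ref{th:main} applies to it.

\subsection{Reduction to suspension flows}

The time-change given by $\alpha$ is isomorphic to the suspension flow over $T$ with roof
\[
\Psi^\alpha(x)=\int_0^1\alpha(\varphi_sx)\diff s .
\]
Let $\mathscr A=\{\alpha\in\mathscr C^\infty(M):\Psi^\alpha\in\mathscr R\}$. For a positive $\alpha\in\mathscr A$, put $c=\int_M\alpha=\int\Psi^\alpha$ and $I_r(x)=\int_0^r(\alpha-c)(\varphi_sx)\diff s$.

If the time-change is not mixing, Theorem \ref{th:main} gives a smooth $u$ with $\Psi^\alpha-c=u\circ T-u$. The formula $\beta(\varphi_rx)=u(x)+I_r(x)$, for $x\in\Sigma$ and $r\in\R$, then defines a smooth solution of \eqref{eq:beta}.

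Conversely, let $\beta$ be a measurable solution of \eqref{eq:beta}. By Fubini's theorem there is $r$ such that \eqref{eq:beta}, with $t=1$, holds at $\varphi_rx$ for almost every $x\in\Sigma$. Then $u(x)=\beta(\varphi_rx)-I_r(x)$ satisfies $u\circ T-u=\Psi^\alpha-c$, and the time-change is not mixing.

Finally, fix $\eta\in\mathscr C_c^\infty((0,1))$ with $\int\eta=1$. Given any $\alpha\in\mathscr C^\infty(M)$, choose $\Psi\in\mathscr M$ uniformly close to $\Psi^\alpha$, and set
\[
\widetilde\alpha(\varphi_sx)=\alpha(\varphi_sx)+\eta(s)\,(\Psi-\Psi^\alpha)(x),\qquad x\in\Sigma,\ 0\leq s\leq1 .
\]
Then $\widetilde\alpha$ is smooth and uniformly close to $\alpha$, and $\Psi^{\widetilde\alpha}=\Psi$. If $\alpha>0$ and the approximation is close enough, $\widetilde\alpha$ is positive and gives a mixing time-change. This proves both density statements. \qed

\end{document}
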